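\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Powers of Gaussian polynomials:\\ sharp product inequalities for arbitrary exponents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract}: Malicet, Nourdin, Peccati and Poly (2016) showed that the expectation of a product of squared chaotic random variables is at least the product of the expectations. We extend this inequality to other exponents. The extension is false for chaotic variables themselves: for the exponent $\alpha$, their role is taken by the polynomials of least Gaussian $L^\alpha$ norm with a prescribed leading form. Our main theorem contains both the inequality for squares and the strong Gaussian product inequality of Ouimet and Greaves (2026), with their equality cases. In particular, it gives the exact minimum of $E\prod_i|Q_i(G_i)|^{\alpha_i}$ over all Gaussian vectors with unit variances and all monic polynomials of given degrees, for all $\alpha_i>0$. We also prove an $L^\alpha$ form of Bombieri's inequality for the product of an arbitrary polynomial and a power of a linear form, and deduce a sharp extension of the real polarization inequality.}

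\section{Introduction and main results}

\subsection{Overview}

Write $\gamma_n$ for the law of $n$ independent $\mathcal N(0,1)$ random variables, $\varphi$ for the density of $\gamma_1$, and $H_k$ for the monic Hermite polynomial of degree $k$. All polynomials have real coefficients, and are viewed as random variables on $(\R^n,\gamma_n)$. The $k$th {\it Wiener chaos} consists of the polynomials of degree at most $k$ that are orthogonal in $L^2(\gamma_n)$ to every polynomial of degree less than $k$. The main theorem of Malicet, Nourdin, Peccati and Poly \cite[Theorem 1.1]{MNPP} states that nonzero elements $F_1,\dots,F_d$ of chaoses of positive orders satisfy
\begin{equation}\label{e:mnpp}
\int_{\R^n}\prod_{i=1}^dF_i^2\,d\gamma_n\ \ge\ \prod_{i=1}^d\int_{\R^n}F_i^2\,d\gamma_n,
\end{equation}
and that equality characterises independence.

No other exponent can replace $2$ in this statement (see Section \ref{s:counter}). However, the elements of a chaos are exactly the polynomials whose $L^2$ norm cannot be lowered by changing their terms of lower degree, and this property makes sense for every exponent. Given a polynomial $P\neq0$ on $\R^n$, let $\widehat P$ be its {\it leading form}, that is, its homogeneous part of highest degree. For $\alpha>0$, put
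\[
\tau_\alpha(P)=\inf\Big\{\int_{\R^n}|Q|^\alpha\,d\gamma_n\ :\ \widehat Q=\widehat P\Big\},
\]
and call $P$ {\it $\alpha$-minimal} if the infimum is attained at $Q=P$. Thus $P$ is $2$-minimal if and only if it belongs to a Wiener chaos, while linear forms are $\alpha$-minimal for every $\alpha$. A {\it ridge polynomial} with {\it direction} $v$ is a polynomial $x\mapsto Q(\langle v,x\rangle)$, where $v$ is a unit vector and $Q$ is a polynomial in one variable.

Our main result is the following.

\begin{thm}\label{t:main}
Let $P_1,\dots,P_d$ be nonconstant polynomials on $\R^n$, and let $\alpha_1,\dots,\alpha_d>0$. The inequality
\begin{equation}\label{e:main}
\int_{\R^n}\prod_{i=1}^d|P_i|^{\alpha_i}\,d\gamma_n\ \ge\ \prod_{i=1}^d\tau_{\alpha_i}(P_i)
\end{equation}
holds under any one of the following assumptions.
\begin{enumerate}
\item[\rm(a)] All the $P_i$ are ridge polynomials, with arbitrary directions, degrees and exponents.
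\item[\rm(b)] Those $P_i$ for which $\alpha_i\ne2$ are ridge polynomials, and any two of their directions are orthogonal or parallel. The other $P_i$ are arbitrary.
\item[\rm(c)] One has $\alpha_1=\dots=\alpha_d\ge1$, and $\widehat P_2,\dots,\widehat P_d$ are ridge polynomials. The polynomial $P_1$ is arbitrary.
\end{enumerate}
Under {\rm(a)} or {\rm(b)}, equality holds if and only if $P_1,\dots,P_d$ are independent and each $P_i$ is $\alpha_i$-minimal.
\end{thm}

When each $P_i$ is $\alpha_i$-minimal, the right-hand side of \eqref{e:main} is $\prod_i\int|P_i|^{\alpha_i}d\gamma_n$. Hence \eqref{e:mnpp} and its equality case are the instance of (b) in which the $P_i$ are chaotic and all exponents equal $2$. The strong Gaussian product inequality of Ouimet and Greaves \cite{OG} is the instance of (a) in which the $P_i$ are linear forms. The three cases are discussed in Sections \ref{ss:ridge}--\ref{ss:iso}. We do not know whether \eqref{e:main} holds for all polynomials and exponents, nor whether the condition on the directions in (b) can be dropped.

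\subsection{The inequalities of Frenkel and Ouimet--Greaves,\\ and minimal polynomials}\label{ss:ridge}

For $k\ge1$ and $\alpha>0$, let $\tau_{k,\alpha}$ be the least value of $\int|Q|^\alpha d\gamma_1$ among monic polynomials $Q$ of degree $k$. By Proposition \ref{p:zeros} below, it is attained by a single polynomial $T_{k,\alpha}$. For example,
\[
T_{1,\alpha}(x)=x,\qquad T_{k,2}=H_k,\qquad \tau_{k,2}=k!\,,
\]
and $T_{2,1}(x)=x^2-\mu$, with $\mu$ the median of the $\chi^2(1)$ law. In probabilistic language, case (a) reads as follows.

\begin{thm}[Polynomial Gaussian product inequality]\label{t:ridge}
Let $(G_1,\dots,G_d)$ be a real centered Gaussian vector with unit variances, possibly degenerate. For all monic polynomials $Q_i$ of degrees $k_i\ge1$ and all $\alpha_i>0$,
\begin{equation}\label{e:ridge}
E\Big[\prod_{i=1}^d|Q_i(G_i)|^{\alpha_i}\Big]\ \ge\ \prod_{i=1}^dE\big[|T_{k_i,\alpha_i}(G_i)|^{\alpha_i}\big]=\prod_{i=1}^d\tau_{k_i,\alpha_i}.
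\end{equation}
Equality holds if and only if the $G_i$ are independent and $Q_i=T_{k_i,\alpha_i}$ for every $i$.
\end{thm}

The closest earlier results concern two families of pairs $(k_i,\alpha_i)$.

\begin{thm}\label{t:known}
Let $(G_1,\dots,G_d)$ be as in Theorem \ref{t:ridge}.
\begin{enumerate}
\item[\rm1.] {\rm(See \cite[Theorem 1.2]{MNPP})} For all integers $k_i\ge1$, $E\prod_iH_{k_i}(G_i)^2\ge\prod_ik_i!$.
\item[\rm2.] {\rm(See \cite[Theorem 1]{OG})} For all $\alpha_i>0$, $E\prod_i|G_i|^{\alpha_i}\ge\prod_iE|G_i|^{\alpha_i}$.
\end{enumerate}
\end{thm}

The two parts overlap only when $k_i=1$ and $\alpha_i=2$ for all $i$, which is Frenkel's inequality \cite{Fr}. Part 2 settled the Gaussian product conjecture (see \cite{Fr} and \cite[Conjecture 2]{MNPP}). It has since been extended by Mart\'inez and Ortega-Moreno \cite{MO2} to factors built from completely monotone functions, and Wang \cite{Wa} has proved the corresponding inequality for principal minors of Wishart matrices. For complex Gaussian vectors, see Arias-de-Reyna \cite{Ar} and Barthe and Cordero-Erausquin \cite{BC}. To our knowledge, none of these works gives a sharp bound for powers other than squares of polynomials with several distinct real zeros.

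Theorem \ref{t:ridge} lets every factor have its own degree and its own exponent. For instance, the two parts of Theorem \ref{t:known} can be merged: for $0\le r\le d$ and any correlations,
\[
E\Big[\prod_{i\le r}H_{k_i}(G_i)^2\prod_{i>r}|G_i|^{\alpha_i}\Big]\ \ge\ \prod_{i\le r}k_i!\,\prod_{i>r}E|G_i|^{\alpha_i}.
\]

The proof builds on the change of variables and the Jensen argument of \cite{OG}. Splitting $Q_i$ into linear factors and bounding these one by one would only give the constant $\tau_{1,\alpha_i}^{k_i}$, that is, $1$ in place of $k_i!$ when $\alpha_i=2$. We avoid this loss in two steps. First, the argument of \cite{OG} is extended to an inequality in which a second correlation matrix and a second mean are free parameters (Proposition \ref{p:dual}). Second, the zeros of $T_{k,\alpha}$ are shown to make $k+1$ orthant integrals equal (Proposition \ref{p:zeros}), and this dictates the choice of the parameters.

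\subsection{A Bombieri inequality in $L^\alpha$,\\ and lower bounds on homogeneous polynomials}\label{ss:bomb}

Bombieri's inequality \cite{BBEM} can be written $\tau_2(PQ)\ge\tau_2(P)\tau_2(Q)$; see Lemma \ref{l:bomb}. Case (c) comes from the following counterpart for other exponents.

\begin{thm}\label{t:bomb}
Let $\alpha\ge1$. For every polynomial $P\neq0$ and every nonconstant ridge polynomial $Q$ on $\R^n$,
\[
\tau_\alpha(PQ)\ \ge\ \tau_\alpha(P)\,\tau_\alpha(Q).
\]
\end{thm}

In particular, if $v_1,\dots,v_d$ are unit vectors and $\alpha\ge1$, then
\begin{equation}\label{e:stable}
\int_{\R^n}\Big|\prod_{i=1}^d\langle v_i,x\rangle-U(x)\Big|^\alpha d\gamma_n(x)\ \ge\ \Big(\int_\R|t|^\alpha d\gamma_1(t)\Big)^d
\end{equation}
for {\it every} polynomial $U$ of degree less than $d$. The choice $U=0$ is the Gaussian product inequality with equal exponents, of which we obtain a short inductive proof (Remark \ref{r:short}).

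Call a polynomial $F\ne0$ {\it decoupled} of order $k\ge1$ if there is an orthogonal decomposition $\R^n=V_0\oplus V_1\oplus\dots\oplus V_k$ such that $F(x)$ is a $k$-linear form in the components of $x$ along $V_1,\dots,V_k$. Such an $F$ lies in the $k$th chaos.

\begin{cor}\label{c:pol}
Let $F$ be decoupled of order $k$, let $v_1,\dots,v_d$ be any unit vectors of $\R^n$, and put $K=k+d$. Then $F$ is $\alpha$-minimal for every $\alpha\ge1$, and
\begin{equation}\label{e:pol}
\sup_{\|x\|=1}\Big|F(x)\prod_{i=1}^d\langle v_i,x\rangle\Big|\ \ge\ \sqrt{\frac{k^k}{K^K}}\ \sup_{\|x\|=1}|F(x)|.
\end{equation}
Equality holds when the $v_i$ are orthonormal and belong to $V_0$.
\end{cor}

For $k=1$, this is the real polarization inequality, first proved by Mart\'inez and Ortega-Moreno \cite{MO1}; see also \cite{Am,GOP,OG}. Pinasco's general estimate for real polynomials \cite[Corollary 4.6]{Pi} gives \eqref{e:pol} with a constant smaller by the factor $2^{(K-2)/2}$.

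\subsection{Multiple Wiener--It\^o integrals}\label{ss:iso}

Case (b) allows factors with arbitrary exponents to be inserted in \eqref{e:mnpp}, whatever the chaotic variables are. As in \cite[Section 1.4]{MNPP}, the statement passes to infinite dimension.

\begin{cor}\label{c:iso}
Let $X$ be an isonormal Gaussian process over a real separable Hilbert space, and let $F_1,\dots,F_d$ be multiple Wiener--It\^o integrals of positive orders with respect to $X$. For all orthonormal $h_1,\dots,h_r$, all monic polynomials $Q_j$ of degrees $k_j\ge1$ and all $\alpha_j>0$,
\[
E\Big[\prod_{i=1}^dF_i^2\prod_{j=1}^r|Q_j(X(h_j))|^{\alpha_j}\Big]\ \ge\ \prod_{i=1}^dE[F_i^2]\prod_{j=1}^r\tau_{k_j,\alpha_j}.
\]
\end{cor}

\subsection{Plan}

Section 2 recalls two known lemmas, with proofs. The results stated above are proved in Section 3. Section 4 shows that \eqref{e:mnpp} fails on Wiener chaos for every exponent other than $2$.

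\section{Further preliminaries}

A {\it correlation matrix} is a real symmetric positive semidefinite matrix with unit diagonal. For $\sigma\in\{+,-\}^m$, let $O_\sigma$ be the open orthant of $\R^m$ with signs $\sigma$. Given $a\in(0,\infty)^m$ and $x\in\bigcup_\sigma O_\sigma$, we write
\[
|a|=a_1+\dots+a_m,\qquad w(x)=(a_1/x_1,\dots,a_m/x_m).
\]

The map in the next lemma is a multivariate form of Boole's transformation \cite{Bo}; see also Aomoto and Forrester \cite{AF}. The lemma and its proof are taken from \cite[proof of Theorem 1]{OG}. We reproduce the argument because the second identity, which we need, is not displayed there.

\begin{lma}\label{l:og}
Let $R$ be a positive definite $m\times m$ correlation matrix, and let $a\in(0,\infty)^m$. The map $\Psi(x)=x-Rw(x)$ is a diffeomorphism from each $O_\sigma$ onto $\R^m$. For $y\in\R^m$, let $x_\sigma\in O_\sigma$ be the preimage of $y$, and put $w_\sigma=w(x_\sigma)$ and $\omega_\sigma=1/\det\Psi'(x_\sigma)$. Then $\omega_\sigma>0$, and
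\[
\sum_\sigma\omega_\sigma=1,\qquad\sum_\sigma\omega_\sigma w_\sigma=0,\qquad\sum_\sigma\omega_\sigma w_\sigma w_\sigma^{\top}=\diag(a_1,\dots,a_m).
\]
\end{lma}

\begin{proof}
One has $\Psi(x)=y$ if and only if $w(x)$ is a critical point of
\[
w\mapsto\tfrac12\langle Rw,w\rangle+\langle y,w\rangle-\sum_ja_j\log|w_j|.
\]
On each orthant, this function is strictly convex and tends to $+\infty$ at the boundary and at infinity. Hence $\Psi:O_\sigma\to\R^m$ is bijective. Denoting principal submatrices by $R_L$, with $\det R_\emptyset=1$, set
\[
\Delta(w,w')=\det\big(I+R\diag(w_jw_j'/a_j)\big)=\sum_{L\subseteq\{1,\dots,m\}}\det R_L\prod_{j\in L}\frac{w_jw_j'}{a_j}.
\]
Then $\det\Psi'(x)=\Delta(w(x),w(x))>0$, which gives the first assertion. For $\sigma\ne\sigma'$, the relation $\Psi(x_\sigma)=\Psi(x_{\sigma'})$ says that the nonzero vector $x_\sigma-x_{\sigma'}$ is in the kernel of $I+R\diag(w_{\sigma,j}w_{\sigma',j}/a_j)$. So $\Delta(w_\sigma,w_{\sigma'})=0$. The $2^m\times2^m$ matrix with entries
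\[
(\omega_\sigma\det R_L)^{1/2}\prod_{j\in L}\frac{w_{\sigma,j}}{\sqrt{a_j}}
\]
therefore has orthonormal rows, hence orthonormal columns. The columns indexed by $L=\emptyset$ and by the singletons give the three identities.
\end{proof}

Equip the polynomials on $\R^n$ with the inner product $[p,q]=\sum_\nu\nu!\,p_\nu q_\nu$, where $p=\sum_\nu p_\nu x^\nu$ in multi-index notation, and put $[p]^2=[p,p]$. If $p$ is homogeneous, the chaos element with leading form $p$ is $\sum_\nu p_\nu\prod_jH_{\nu_j}(x_j)$. Consequently,
\begin{equation}\label{e:tau2}
\tau_2(P)=[\widehat P\,]^2.
\end{equation}
Let $V(p)$ be the orthogonal complement of $\{v:\partial_vp=0\}$, so that $p(x)$ depends only on the projection of $x$ onto $V(p)$. The next inequality is Bombieri's \cite{BBEM}. The identity used in the proof, and the equality case, can be found in Reznick \cite{Re}.

\begin{lma}\label{l:bomb}
Nonconstant homogeneous polynomials satisfy $[p_1\cdots p_d]\ge[p_1]\cdots[p_d]$. If equality holds, the spaces $V(p_i)$ are pairwise orthogonal.
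\end{lma}

\begin{proof}
Since the factors can be multiplied in any order, it suffices to treat two of them, say $p$ and $q$. The adjoint of multiplication by $p$ is $p(\partial)$, so Leibniz's rule gives
\[
[pq]^2=[q,p(\partial)(pq)]=\sum_\nu\frac1{\nu!}\big[(\partial^\nu p)(\partial)\,q\big]^2.
\]
The terms with $|\nu|=\deg p$ add up to $[p]^2[q]^2$. If those with $|\nu|=\deg p-1$ vanish, then $\partial_vq=0$ for each of the constant vectors $v=\nabla\partial^\nu p$. These vectors span $V(p)$, whence $V(p)\perp V(q)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:ridge}}

Fix $\beta_1,\dots,\beta_m>0$, and let $\rho$ be the probability measure on $(0,\infty)^m$ with density $\prod_ja_j^{\beta_j-1}e^{-a_j}/\Gamma(\beta_j)$. For a correlation matrix $R$ and $c\in\R^m$, put
\[
q_{R,c}(w)=\langle c,w\rangle-\tfrac12\langle Rw,w\rangle,
\]
and attach two numbers to each orthant:
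\begin{align*}
M_\sigma(R,c)&=E\Big[\mathbf 1_{\{X\in O_\sigma\}}\prod_{j=1}^m|X_j|^{\beta_j}\Big],\qquad X\sim\mathcal N(-c,R),\\
N_\sigma(R,c)&=\int_{O_\sigma}e^{q_{R,c}(w)}\prod_{j=1}^m\frac{|w_j|^{\beta_j-1}}{\Gamma(\beta_j)}\,dw\ \in(0,\infty].
\end{align*}
The substitution $a_j=x_jw_j$ shows that
\begin{equation}\label{e:gamma}
\int e^{|a|+q_{R,c}(w(x))}\,d\rho(a)=N_\sigma(R,c)\prod_{j=1}^m|x_j|^{\beta_j},\qquad x\in O_\sigma.
\end{equation}

We shall deduce Theorem \ref{t:ridge} from the following inequality. Its special case $S=I$, $b=c=0$ is the theorem of \cite{OG}, whose method is followed in Step 1.

\begin{prop}\label{p:dual}
For all $m\times m$ correlation matrices $R,S$ and all $b,c\in\R^m$,
\begin{equation}\label{e:dual}
\sum_\sigma M_\sigma(R,c)\,N_\sigma(S,b)\ \ge\ 1,
\end{equation}
where $0\cdot\infty=0$. Equality holds if and only if $(S,b)=(R,c)$.
\end{prop}

\begin{proof}
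Let $X\sim\mathcal N(-c,R)$; its coordinates are almost surely nonzero. Put
\[
Z_a(S,b)=E\big[e^{|a|+q_{S,b}(w(X))}\big].
\]
By \eqref{e:gamma} and Tonelli's theorem, the left-hand side of \eqref{e:dual} equals $\Phi(S,b):=\int Z_a(S,b)\,d\rho(a)$. The first two steps show that, for every $a$,
\begin{equation}\label{e:Z}
Z_a(S,b)\ge1\qquad\text{and}\qquad Z_a(R,c)=1.
\end{equation}
The third step excludes any other case of equality.

\medskip\noindent\underline{\it Step 1}. Suppose that $R$ is positive definite, and let $f$ be the density of $X$. Since $\langle x,w(x)\rangle=|a|$, expanding the quadratic form in $f$ gives
\[
f(\Psi(x))=f(x)\,e^{|a|+q_{R,c}(w(x))}.
\]
Changing variables on each orthant, we obtain
\[
Z_a(S,b)=\int_{\R^m}f(y)\sum_\sigma\omega_\sigma\exp\big(q_{S,b}(w_\sigma)-q_{R,c}(w_\sigma)\big)\,dy.
\]
By Lemma \ref{l:og}, the $\omega_\sigma$ are probability weights for each $y$, and the mean of the exponent under these weights is $-\frac12\sum_j(S_{jj}-R_{jj})a_j=0$. Jensen's inequality yields \eqref{e:Z}.

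\medskip\noindent\underline{\it Step 2}. For general $R$, let $Y\sim\mathcal N(0,I)$ be independent of $X$. The vector
\[
X^\eps=\sqrt{1-\eps}\,(X+c)+\sqrt\eps\,Y-c,\qquad0<\eps<1,
\]
has mean $-c$ and positive definite covariance $R_\eps=(1-\eps)R+\eps I$. Moreover, $w(X^\eps)\to w(X)$ almost surely as $\eps\to0$. By Step 1 and Fatou's lemma,
\[
Z_a(R,c)\le\liminf_{\eps\to0}E\big[e^{|a|+q_{R_\eps,c}(w(X^\eps))}\big]=1.
\]
If $S$ is positive definite, then $e^{q_{S,b}}$ is bounded and continuous, so Step 1 and dominated convergence give $Z_a(S,b)\ge1$. For arbitrary $S$, convexity of the exponential then gives
\[
1\le Z_a\big((1-\eps)S+\eps I,b\big)\le(1-\eps)Z_a(S,b)+\eps Z_a(I,b).
\]
As $Z_a(I,b)<\infty$, we conclude that $Z_a(S,b)\ge1$. This proves \eqref{e:Z}.

\medskip\noindent\underline{\it Step 3}. By definition of $N_\sigma$, one has $\Phi(S,b)=\int e^{q_{S,b}}d\eta$, where $\eta$ is a nonzero absolutely continuous measure that does not depend on $(S,b)$. Suppose that $\Phi(S,b)=1$ and $(S,b)\ne(R,c)$. The polynomials $q_{S,b}$ and $q_{R,c}$ then differ almost everywhere. By strict convexity of the exponential, $\Phi\big(\frac{S+R}2,\frac{b+c}2\big)<1$, which contradicts \eqref{e:dual}.
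\end{proof}

Next, take $m=k$ and $\beta_1=\dots=\beta_k=\alpha$. Let $\J$ be the $k\times k$ matrix whose entries all equal $1$. For $0\le j\le k$, let $\sigma(j)$ consist of $j$ plus signs followed by $k-j$ minus signs. The first sentence of the next statement is classical for $\alpha\ge1$; the point is the identity \eqref{e:balance}.

\begin{prop}\label{p:zeros}
For $k\ge1$ and $\alpha>0$, exactly one monic polynomial $T_{k,\alpha}$ of degree $k$ minimises $\int|Q|^\alpha d\gamma_1$, and it has $k$ simple real zeros $t_1<\dots<t_k$. The vector $t$ of these zeros satisfies
\begin{equation}\label{e:balance}
N_{\sigma(j)}(\J,t)=\frac1{\tau_{k,\alpha}},\qquad j=0,\dots,k.
\end{equation}
\end{prop}

\begin{proof}
On the polynomials of degree at most $k$, the map $Q\mapsto\int|Q|^\alpha d\gamma_1$ is continuous, homogeneous of degree $\alpha$, and positive away from $0$. So a monic minimiser $T$ exists. Its zeros are real: otherwise, replacing them by their real parts would strictly decrease $|T|$ almost everywhere.

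\medskip\noindent\underline{\it Step 1}. We show that the zeros are simple. Suppose that $T(x)=(x-x_0)^rU(x)$ with $r\ge2$ and $U(x_0)\ne0$. Obtain $T_\eps$ from $T$ by replacing one factor $(x-x_0)^2$ by $(x-x_0)^2-\eps^2$. With $g=|U|^\alpha\varphi$,
\[
\eps^{-1-r\alpha}\int_\R\big(|T_\eps|^\alpha-|T|^\alpha\big)\,d\gamma_1=\int_\R g(x_0+\eps s)\,\psi(s)\,ds,
\]
where $\psi(s)=|s|^{(r-2)\alpha}\big(|s^2-1|^\alpha-|s|^{2\alpha}\big)$. The positive part of $\psi$ is bounded and compactly supported. By Fatou's lemma, the upper limit of the right-hand side as $\eps\to0$ is at most $g(x_0)\int\psi$. Since $g(x_0)>0$, minimality is contradicted once we know that $\int\psi<0$.

Put $\theta=\frac12(1+(r-2)\alpha)\ge\frac12$ and $\lambda=\theta+\alpha$. Then
\[
\int_\R\psi(s)\,ds=\int_0^\infty u^{\theta-1}\big(|u-1|^\alpha-u^\alpha\big)\,du.
\]
The integrand is equivalent to $-\alpha u^{\lambda-2}$ at infinity, so the integral is $-\infty$ if $\lambda\ge1$. Let $\lambda<1$, and write $\mathrm B$ for the beta function. The integral over $(0,1)$ equals $\frac\alpha\lambda\mathrm B(\theta,\alpha)-\frac1\lambda$. After the substitution $u=1/v$ and an integration by parts, the integral over $(1,\infty)$ becomes
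\[
\int_0^1v^{-\lambda-1}\big((1-v)^\alpha-1\big)\,dv=\frac1\lambda-\frac\alpha\lambda\,\mathrm B(1-\lambda,\alpha).
\]
The sum is negative, because $1-\lambda<\frac12\le\theta$ and $\mathrm B(\cdot,\alpha)$ is strictly decreasing.

\medskip\noindent\underline{\it Step 2}. Let $\mathcal W=\{c\in\R^k:c_1<\dots<c_k\}$, and set $c_0=-\infty$, $c_{k+1}=+\infty$. A vector with law $\mathcal N(-c,\J)$ can be written $(G-c_1,\dots,G-c_k)$ with $G\sim\mathcal N(0,1)$. For $c\in\mathcal W$, it charges only the orthants $O_{\sigma(j)}$. Put
\[
m_j(c)=M_{\sigma(j)}(\J,c)=\int_{c_j}^{c_{j+1}}\prod_{l=1}^k|x-c_l|^\alpha\,d\gamma_1(x),\qquad n_j(c)=N_{\sigma(j)}(\J,c).
\]
The $m_j$ are positive and smooth on $\mathcal W$, as one sees by mapping the interval of integration affinely onto $(0,1)$ or $(0,\infty)$. To see that $n_j$ is finite, pick $\xi\in(c_j,c_{j+1})$. For $w\in O_{\sigma(j)}$ and $s=\sum_lw_l$,
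\[
q_{\J,c}(w)=\xi s-\frac{s^2}2-\sum_l|c_l-\xi|\,|w_l|\le\frac{\xi^2}2-\sum_l|c_l-\xi|\,|w_l|.
\]
Thus $n_j$ is the Laplace transform of a nonzero absolutely continuous measure, and is finite on the open set $\mathcal W$. It is therefore smooth there, with positive definite Hessian.

\medskip\noindent\underline{\it Step 3}. By Proposition \ref{p:dual}, the function $(c,b)\mapsto\sum_jm_j(c)n_j(b)$ attains its minimum $1$ at every point of the diagonal of $\mathcal W\times\mathcal W$. Hence, everywhere on $\mathcal W$,
\begin{equation}\label{e:rel}
\sum_{j=0}^km_jn_j=1,\qquad\sum_{j=0}^kn_j\nabla m_j=0,\qquad\sum_{j=0}^km_j\nabla n_j=0.
\end{equation}
Differentiating the last identity gives
\[
\sum_{j=0}^k\nabla n_j\,(\nabla m_j)^\top=-\sum_{j=0}^km_j\operatorname{Hess}n_j.
\]
The right-hand side is invertible, so the $k+1$ vectors $\nabla m_j$ span $\R^k$. Up to a scalar, they thus satisfy exactly one linear relation.

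By Step 1, the vector $t$ of zeros of $T$ lies in $\mathcal W$. It minimises $\sum_jm_j$, so $\sum_j\nabla m_j(t)=0$. Comparing with the second identity in \eqref{e:rel}, we find that $n_j(t)$ does not depend on $j$. By the first identity, the common value is $1/\sum_jm_j(t)=1/\tau_{k,\alpha}$.

Finally, if $t'\in\mathcal W$ is the vector of zeros of another minimiser, then $\sum_jm_j(t')n_j(t)=1$. The equality case of Proposition \ref{p:dual} forces $t'=t$.
\end{proof}

We can now prove Theorem \ref{t:ridge}. Let $c_{i,1}\le\dots\le c_{i,k_i}$ be the real parts of the zeros of $Q_i$, and put $X_{i,l}=G_i-c_{i,l}$. Then
\begin{equation}\label{e:realparts}
|Q_i(G_i)|\ \ge\ \prod_{l=1}^{k_i}|X_{i,l}|,
\end{equation}
and the inequality is almost surely strict if $Q_i$ has a nonreal zero. We apply Proposition \ref{p:dual} in dimension $m=k_1+\dots+k_d$, with coordinates indexed by the pairs $(i,l)$, and with
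\[
\beta_{i,l}=\alpha_i,\qquad R_{(i,l),(i',l')}=E[G_iG_{i'}],\qquad S_{(i,l),(i',l')}=\mathbf 1_{\{i=i'\}}.
\]
For $b_{i,1}<\dots<b_{i,k_i}$ we take the zeros of $T_{k_i,\alpha_i}$.

If $M_\sigma(R,c)>0$, each of the $d$ blocks of $\sigma$ has the form $\sigma(j)$, because $X_{i,l}$ is nonincreasing in $l$. Since $S$ is block diagonal with blocks $\J$, the integral $N_\sigma(S,b)$ factorises, and by \eqref{e:balance} it equals $\prod_i\tau_{k_i,\alpha_i}^{-1}$ for every such $\sigma$. So \eqref{e:dual} becomes
\[
E\Big[\prod_{i,l}|X_{i,l}|^{\alpha_i}\Big]=\sum_\sigma M_\sigma(R,c)\ \ge\ \prod_{i=1}^d\tau_{k_i,\alpha_i}.
\]
Together with \eqref{e:realparts}, this proves \eqref{e:ridge}. Equality holds exactly when all the zeros are real, $R=S$ and $c=b$, that is, when the $G_i$ are independent and $Q_i=T_{k_i,\alpha_i}$ for all $i$. \qed

\subsection{Proof of Theorem \ref{t:bomb}}

A polynomial with leading form $x_1^k$ is monic of degree $k$ in $x_1$ when the other variables are fixed. By Fubini's theorem and rotation invariance, it follows that
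\begin{equation}\label{e:tauridge}
\tau_\alpha\big(\langle v,\cdot\rangle^k\big)=\tau_{k,\alpha}\qquad(\|v\|=1,\ \alpha>0).
\end{equation}
After a rotation and a scaling, we may assume that $\widehat Q=x_1^k$. We must then show that
\begin{equation}\label{e:goal}
\int_{\R^n}|U|^\alpha d\gamma_n\ \ge\ \tau_{k,\alpha}\,\tau_\alpha(P)\qquad\text{whenever }\widehat U=x_1^k\widehat P.
\end{equation}
The idea is to construct an averaging operator that divides leading forms by $x_1^k$. Write $T=T_{k,\alpha}$, with zeros $t_1<\dots<t_k$.

\medskip\noindent\underline{\it Step 1}. For $a\in(0,\infty)^k$, consider Boole's map
\[
\Psi_a(u)=u-\sum_{l=1}^k\frac{a_l}{u-t_l}=\frac{A(u)}{T(u)},
\]
where $A$ is monic of degree $k+1$. On each of the $k+1$ components of $\R\setminus\{t_1,\dots,t_k\}$, it has a positive derivative and increases from $-\infty$ to $+\infty$. For $z\in\R$, the zeros of $A-zT$ are therefore the $k+1$ distinct real solutions $u_0,\dots,u_k$ of $\Psi_a(u)=z$. Put $\omega_j=1/\Psi_a'(u_j)>0$. For a polynomial $f$ in one variable, define
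\[
D_af(z)=\sum_{j=0}^k\omega_j\frac{f(u_j)}{T(u_j)}=\sum_{j=0}^k\frac{f(u_j)}{(A-zT)'(u_j)}.
\]
By the residue theorem on a large circle,
\[
D_af(z)=\frac1{2\pi i}\oint\frac{f(u)\,du}{A(u)-zT(u)}=\sum_{r\ge0}\frac{z^r}{2\pi i}\oint\frac{f(u)T(u)^r}{A(u)^{r+1}}\,du.
\]
If $f$ is monic of degree $s$, the last integrand is $u^{s-k-r-1}(1+O(1/u))$ at infinity. Hence $D_af=0$ if $s<k$, and $D_af$ is a monic polynomial of degree $s-k$ if $s\ge k$. The choice $f=T$ shows that $\sum_j\omega_j=1$.

\medskip\noindent\underline{\it Step 2}. Write $x=(x_1,x')$, and let $D_a$ act on the first variable. Applying Step 1 to each monomial of $U$, we see that $D_aU$ is a polynomial with leading form $\widehat P$. Since $\alpha\ge1$, Jensen's inequality gives
\[
|D_aU(z,x')|^\alpha\le\sum_{j=0}^k\omega_j\Big|\frac{U(u_j,x')}{T(u_j)}\Big|^\alpha.
\]
We integrate in $(z,x')$ against $\gamma_n$, and substitute $z=\Psi_a(u)$ on each component. This yields
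\begin{equation}\label{e:div}
\tau_\alpha(P)\le\int_{\R^{n-1}}\int_\R\Big|\frac{U(u,x')}{T(u)}\Big|^\alpha\varphi(\Psi_a(u))\,du\,d\gamma_{n-1}(x').
\end{equation}

\medskip\noindent\underline{\it Step 3}. With $w_l=a_l/(u-t_l)$, one has $uw_l=a_l+t_lw_l$. Therefore $\varphi(\Psi_a(u))=\varphi(u)\,e^{|a|+q_{\J,t}(w)}$. Take $\beta_1=\dots=\beta_k=\alpha$ in the definition of $\rho$. By \eqref{e:gamma} and \eqref{e:balance},
\begin{equation}\label{e:mix}
\int\varphi(\Psi_a(u))\,d\rho(a)=\frac{|T(u)|^\alpha\varphi(u)}{\tau_{k,\alpha}},\qquad u\notin\{t_1,\dots,t_k\}.
\end{equation}
Averaging \eqref{e:div} with respect to $\rho$ gives \eqref{e:goal}. \qed

\begin{rmk}\label{r:short}
For $k=1$, this proof needs neither Lemma \ref{l:og} nor Propositions \ref{p:dual} and \ref{p:zeros}. Take $T(u)=u$, so that $u_0,u_1$ are the roots of $u^2-zu-a$, and $D_af$ is the divided difference of $f$ at these roots. The substitution $a=|u|s$ shows that the left-hand side of \eqref{e:mix} is proportional to $|u|^\alpha\varphi(u)$. It has integral $1$ because $\omega_0+\omega_1=1$, which identifies the constant. Removing one linear factor at a time then proves \eqref{e:stable}, and in particular \cite[Conjecture 2]{MNPP}.
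\end{rmk}

\subsection{Proof of Theorem \ref{t:main}}

By homogeneity and \eqref{e:tauridge}, case (a) is Theorem \ref{t:ridge}. Note that equality in that case forces the directions to be pairwise orthogonal. In case (c), write $\alpha$ for the common exponent. The left-hand side of \eqref{e:main} is at least $\tau_\alpha(P_1\widehat P_2\cdots\widehat P_d)$, and it suffices to apply Theorem \ref{t:bomb} $d-1$ times. We now treat case (b).

\medskip\noindent\underline{\it Step 1}. Let $\mathcal I=\{i:\alpha_i=2\}$. In view of (a), we may assume that $\mathcal I\ne\emptyset$. Put $P=\prod_{i\in\mathcal I}P_i$ and $K=\deg P$. After a rotation, each $P_i$ with $i\notin\mathcal I$ depends on a single coordinate. Let $W_j(x_j)$ be the product of the factors $|P_i|^{\alpha_i}$, $i\notin\mathcal I$, that depend on $x_j$, and let $\Theta_j$ be the product of the corresponding $\tau_{\alpha_i}(P_i)$. Empty products equal $1$.

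Let $(\pi_{j,s})_{s\ge0}$ be the monic orthogonal polynomials of the measure $W_j\,d\gamma_1$. Case (a), in dimension one, gives
\begin{equation}\label{e:h}
h_{j,s}:=\int_\R\pi_{j,s}^2\,W_j\,d\gamma_1\ \ge\ s!\,\Theta_j.
\end{equation}
Expand $P=\sum_{|\nu|\le K}p_\nu\prod_j\pi_{j,\nu_j}(x_j)$, so that $\widehat P=\sum_{|\nu|=K}p_\nu x^\nu$. By orthogonality, \eqref{e:h} and Lemma \ref{l:bomb},
\begin{equation}\label{e:chain}
\int_{\R^n}P^2\prod_jW_j\,d\gamma_n=\sum_{|\nu|\le K}p_\nu^2\prod_jh_{j,\nu_j}\ \ge\ [\widehat P\,]^2\prod_j\Theta_j\ \ge\ \prod_{i\in\mathcal I}[\widehat P_i]^2\prod_j\Theta_j.
\end{equation}
By \eqref{e:tau2}, this is \eqref{e:main}.

\medskip\noindent\underline{\it Step 2}. Independent minimal polynomials clearly give equality. Conversely, suppose that both inequalities in \eqref{e:chain} are equalities. Call $x_j$ {\it active} if $W_j$ contains at least one factor. For an active variable, the equality case of (a) shows that \eqref{e:h} is strict unless $s=0$ and $W_j$ has a single factor $|P_i|^{\alpha_i}$, with $P_i$ $\alpha_i$-minimal. It follows that the $P_i$ with $i\notin\mathcal I$ are $\alpha_i$-minimal and depend on distinct coordinates. It also follows that
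\[
P=\sum_{|\nu|=K}p_\nu\prod_jH_{\nu_j}(x_j),
\]
where only inactive variables occur. Thus $P$ belongs to the $K$th chaos, and its divisors $P_i$, $i\in\mathcal I$, involve no active variable.

By Lemma \ref{l:bomb}, the spaces $V_i=V(\widehat P_i)$, $i\in\mathcal I$, are pairwise orthogonal. Let $F_i$ be the chaos element with leading form $\widehat P_i$; it is a polynomial on $V_i$. The product $\prod_{i\in\mathcal I}F_i$ then lies in the $K$th chaos and has leading form $\widehat P$, so it equals $P$. An irreducible factor of $P_i$ divides some $F_{i'}$, and is thus a nonconstant polynomial on $V_{i'}$. Its leading form divides $\widehat P_i$, which forces $i'=i$. Hence $P_i$ divides $F_i$, and comparing leading forms gives $P_i=F_i$. The $P_i$ with $i\in\mathcal I$ are therefore $2$-minimal, and $P_1,\dots,P_d$ depend on pairwise orthogonal subspaces. In particular, they are independent. \qed

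\subsection{Proof of Corollary \ref{c:pol}}

Write $x=(x^{(0)},\dots,x^{(k)})$ according to the decomposition, and let $\widehat Q=F$. A monomial of degree less than $k$ misses one of the blocks $x^{(1)},\dots,x^{(k)}$. Consequently,
\[
F(x)=2^{-k}\sum_{\eps\in\{-1,1\}^k}\eps_1\cdots\eps_k\,Q\big(x^{(0)},\eps_1x^{(1)},\dots,\eps_kx^{(k)}\big).
\]
These sign changes preserve $\gamma_n$, so the triangle inequality shows that $F$ is $\alpha$-minimal for $\alpha\ge1$.

Put $U=F\prod_i\langle v_i,\cdot\rangle$. Case (c) of Theorem \ref{t:main} gives
\[
\|U\|_{L^\alpha(\gamma_n)}\ge\|F\|_{L^\alpha(\gamma_n)}\prod_{i=1}^d\|\langle v_i,\cdot\rangle\|_{L^\alpha(\gamma_n)}.
\]
If $p\neq0$ is homogeneous of degree $r\ge1$, polar coordinates and Stirling's formula show that
\[
\|p\|_{L^\alpha(\gamma_n)}\sim(\alpha r/e)^{r/2}\sup_{\|x\|=1}|p(x)|\qquad\text{as }\alpha\to\infty.
\]
Letting $\alpha\to\infty$, as in \cite{Fr}, proves \eqref{e:pol}. The assertion about equality holds because the maximum of $s_0^ks_1\cdots s_d$ subject to $s_0^2+\dots+s_d^2=1$ is $\sqrt{k^k/K^K}$. \qed

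\subsection{Proof of Corollary \ref{c:iso}}

We use the approximation argument of \cite{MNPP}. Complete $h_1,\dots,h_r$ to an orthonormal basis $(h_j)$. If this basis is finite, case (b) of Theorem \ref{t:main} applies directly. Otherwise, for $n\ge r$, put $F_{i,n}=E[F_i\mid X(h_1),\dots,X(h_n)]$. This variable belongs to a Wiener chaos of $(X(h_1),\dots,X(h_n))$. The inequality for the $F_{i,n}$ is trivial if one of them vanishes, and follows from case (b) if none does. Multiple integrals have finite moments of all orders, so $F_{i,n}\to F_i$ in every $L^p$, $p<\infty$, by martingale convergence. H\"older's inequality allows us to pass to the limit. \qed

\section{The exponent two is exceptional on Wiener chaos}\label{s:counter}

The following example shows why $\tau_{\alpha_i}(P_i)$ cannot be replaced by $\int|P_i|^{\alpha_i}d\gamma_n$ in \eqref{e:main}, even for two chaotic factors and equal exponents.

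\begin{prop}
Let $\alpha,\beta>0$ with $\alpha\ne2$. There exist $F_1$ in the first chaos and $F_2$ in the second chaos of $\gamma_3$ such that
\[
E\big[|F_1|^\beta|F_2|^\alpha\big]<E\big[|F_1|^\beta\big]\,E\big[|F_2|^\alpha\big].
\]
\end{prop}

\begin{proof}
Let $\xi=\frac12(x_2^2+x_3^2)-1$, so that $\xi+1$ is a standard exponential variable. Take $F_1=x_1$ and $F_2=\xi+\eps(x_1^2-1)$. The function
\[
g(s)=E|\xi+s|^\alpha=e^{s-1}\int_{s-1}^\infty|u|^\alpha e^{-u}\,du
\]
is of class $C^1$, and its derivative $g'(s)=g(s)-|s-1|^\alpha$ has at most polynomial growth. Since $E\xi^2=1$ and $|\xi|$ is not constant, the strict form of Jensen's inequality gives $g'(0)=E|\xi|^\alpha-1\ne0$. Now
\[
C(\eps):=\operatorname{Cov}\big(|F_1|^\beta,|F_2|^\alpha\big)=\operatorname{Cov}\big(|x_1|^\beta,g(\eps(x_1^2-1))\big)
\]
vanishes at $\eps=0$, and
\[
C'(0)=g'(0)\,E\big[|x_1|^\beta(x_1^2-1)\big]=\beta\,g'(0)\,E|x_1|^\beta\ne0.
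\]
So $C(\eps)<0$ for all small $\eps$ of the appropriate sign.
\end{proof}

\end{document}
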